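# Exact dissipation of thermodynamically consistent flocks close to equilibrium

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much a travelling band lowers the entropy production rate (EPR) of a thermodynamically consistent flock at small Péclet number Pe. Earlier work proposed a reduction of order $\mathrm{Pe}^{5/2}$, with an undetermined amplitude. We prove that the hydrodynamic equations admit bands near the equilibrium critical line, and that the reduction is instead an explicit constant times $\mathrm{Pe}^{5/2}[\ln(1/\mathrm{Pe})]^{3/4}$. Per particle crossing the band, it takes the parameter-free value $\mathrm{Pe}^2\ln(1/\mathrm{Pe})$. We also obtain the leading asymptotics of the velocity, both binodals and the profiles in closed form. Finally, we show that the trailing edge stores as free energy three quarters of the work done there against thermodynamic forces. The results allow a general density dependence of the alignment, and include bands that travel against their magnetization.

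## 1. Introduction

Active particles consume energy in order to move, and the patterns they form change the rate at which they do so. When the dynamics obeys local detailed balance, this consumption is measured by the entropy production rate (EPR) [1, 2]. Evaluating it for a pattern is difficult, because no free-energy principle fixes the coexisting densities or the interfaces.

For aligning particles, early studies found a peak of EPR at the onset of order, in models that remain irreversible without self-propulsion [3, 4]. Thermodynamically consistent flocks were introduced in [5, 6]. For the model of [5], Agranov, Jack, Cates and Fodor [7] showed that homogeneous states maximize the EPR, and wrote the reduction caused by a band as a loop integral in density-magnetization space. Travelling states have since been reported to lower dissipation in a chemotactic model as well [8].

The loop integral requires the band profile, which was obtained numerically in [7]. At small Péclet number, that work assumed that the binodal gap scales like the spinodal gap, and deduced an EPR reduction of order $\mathrm{Pe}^{5/2}$. It also observed that the leading edge of the band exists only because of a formally subleading term.

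Here we solve this near-equilibrium problem. The subleading term turns out to select the band velocity through a logarithm, which modifies the proposed power laws and fixes their amplitudes. We use the description of bands as heteroclinic cycles [9, 10], together with two classical ideas from slow-fast dynamics: the delay of an imperfect bifurcation [11], and the Airy solution near a fold [12, 13].

Section 2 recalls the hydrodynamics and states our results for the bands. Section 3 gives their EPR and thermodynamic cycle, and Sec. 4 compares with earlier work. The appendices contain the proofs, which start from the full hydrodynamic equations.

## 2. Flocking close to equilibrium

We first summarize what we need from [5, 7], and then describe the bands at weak self-propulsion.

### 2.1. Hydrodynamics for density and magnetization

The model has $N$ particles with spins $\pm1$ on a ring of $L$ sites, whose length is $\ell_s$ in hydrodynamic units. Hops and spin flips derive from one aligning Hamiltonian, and each spin biases the hops of its particle. For $L\to\infty$, the density $\rho$ and magnetization $m$ obey

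$$
\partial_t\rho=-\partial_xJ_\rho,\qquad \partial_tm=-\partial_xJ_m-2K, \tag{1}
$$

$$
J_\rho=\mathrm{Pe}\,m-\rho\,\partial_x\mu-m\,\partial_xh,\qquad
J_m=\mathrm{Pe}\,\rho-m\,\partial_x\mu-\rho\,\partial_xh,\qquad K=M\sinh h. \tag{2}
$$

Here $M=\sqrt{\rho^2-m^2}$, $\mu=\partial_\rho\mathcal F$ and $h=\partial_m\mathcal F$, with

$$
\mathcal F=\frac\rho2\ln\frac{\rho^2-m^2}{4}+\frac m2\ln\frac{\rho+m}{\rho-m}-\rho-\beta\frac{m^2}{2\rho}g(\rho). \tag{3}
$$

The inverse temperature is $\beta$, and we allow any smooth alignment strength $g$.

Let $\varphi$ be a density at which the apolar state changes stability, so that $\beta g(\varphi)=1$. We define

$$
\kappa=\beta\varphi g'(\varphi),\qquad \theta=\tfrac32\kappa^2,\qquad b=1-\theta,\qquad \Lambda=\ln(1/\mathrm{Pe}), \tag{4}
$$

and assume $0<\kappa^2<2/3$. This covers the equilibrium critical line, except for its tricritical points ($\kappa^2=2/3$) and the stationary points of $g$ [5]. The choice $g=1-1/\rho$ of [7] gives $\varphi=\beta/(\beta-1)$ and $\kappa=\beta-1$. Our assumption then covers the entire range $3-\sqrt6<\beta^{-1}<1$ above the tricritical temperature.

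### 2.2. Travelling bands: Velocity, binodals, and profiles

As in [7], we take the system much larger than the interfaces before letting $\mathrm{Pe}\to0$. A *band* is then a pair of $C^2$ travelling fronts of Eqs. (1-2) with a common velocity $V$, with $m>0$, and with gradients that vanish at infinity. The fronts connect two homogeneous steady states: a stable gas $(\rho_g,0)$, with $\beta g(\rho_g)<1$, and a liquid $(\rho_l,m_l)$, with $m_l>0$. The liquid advances at the leading edge and recedes at the trailing edge.

We call a family of bands *near-critical* if, as $\mathrm{Pe}\to0$,

$$
|V|=\mathrm{Pe}^{1/2+o(1)},\qquad \sup m\le \mathrm{Pe}^{1/2-o(1)},\qquad \sup|\rho-\varphi|\le\mathrm{Pe}^{1-o(1)}. \tag{5}
$$

These are the exponents proposed in [7], with arbitrary corrections weaker than a power. Below, $\simeq$ denotes equality up to a relative error $O(\Lambda^{-2/3}\ln\Lambda)$.

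**Result 1.** *There is a near-critical family containing a band for every sufficiently small* Pe. *Every near-critical family satisfies*

$$
V\simeq \operatorname{sgn}(\kappa)\,(6b\kappa^2)^{1/4}\,\mathrm{Pe}^{1/2}\Lambda^{-1/4},\qquad
m_l\simeq\varphi\Big(\frac{27\kappa^2}{2b}\Big)^{1/4}\mathrm{Pe}^{1/2}\Lambda^{1/4}, \tag{6}
$$

$$
\rho_l-\rho_g\simeq \operatorname{sgn}(\kappa)\,\varphi\Big(\frac{3}{2b}\Big)^{1/2}\mathrm{Pe}\,\Lambda^{1/2},\qquad
\frac{\varphi-\rho_g}{\rho_l-\rho_g}=[a+o(1)]\,b^{1/3}\Lambda^{-2/3}, \tag{7}
$$

*where $-a=-1.01879\ldots$ is the largest zero of the derivative of the Airy function.*

In particular, $V/\mathrm{Pe}^{1/2}$ cannot tend to a nonzero constant. For $g=1-1/\rho$, the spinodal gap derived in [7] is $\varphi\,\mathrm{Pe}\sqrt{3/(16b)}$ to leading order. The binodal gap exceeds it by the diverging, temperature-independent factor $\sqrt{8\Lambda}$. For $\kappa<0$, Result 1 establishes the reversed bands found numerically in [5].

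The profiles also have explicit limits (Appendix D). Let $\xi=V(x-Vt)$, $\hat m=m/m_l$ and $\hat\rho=(\rho-\rho_g)/(\rho_l-\rho_g)$. With a suitable origin for each edge,

$$
\begin{array}{lll}
\text{trailing edge, }\xi>0: & \hat m\to1-\mathrm e^{-\xi/(2b)}, & \hat\rho-\hat m^2\to0,\\[2pt]
\text{leading edge, fixed }\Lambda\xi: & \hat m\to(1+\mathrm e^{2\Lambda\xi})^{-1/2}, & \hat\rho-\theta\hat m^2\to b,\\[2pt]
\text{leading edge, }\xi>0: & \hat m\to0, & \hat\rho\to b\,\mathrm e^{-\xi}.
\end{array} \tag{8}
$$

The band therefore pushes an apolar *precursor* ahead of a sharp magnetization front. Ordering is delayed well beyond the spinodal, until the density has covered a fraction $b$ of the binodal gap.

### 2.3. Origin of the logarithm: Delayed ordering

We now explain the mechanism informally. The equilibrium pressure is

$$
P=\rho\mu+mh-\mathcal F=\rho-\tfrac12\beta g'(\rho)m^2,\qquad dP=\rho\,d\mu+m\,dh. \tag{9}
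$$

We use the unknown velocity to define

$$
A=\frac{3\kappa\,\mathrm{Pe}}{V},\qquad \eta=\frac{V^4}{6\kappa^2\mathrm{Pe}^2},\qquad \nu=\frac{\mathrm{Pe}^2}{V^2}=\frac{\mathrm{Pe}}{\sqrt{6\kappa^2\eta}}, \tag{10}
$$

and introduce scaled fields $(u,r,y)$ and a gas parameter $\gamma$ through

$$
m=\varphi Au,\qquad (\rho-\varphi,\;P-\varphi,\;\varphi-\rho_g)=\frac{\varphi A^2}{3\kappa}\,(r,\;y,\;\gamma). \tag{11}
$$

With dots denoting $d/d\xi$, the relevant terms of the front equations are

$$
\dot y=u-(y+\gamma)-\theta u^2,\qquad \dot u=\frac{u(bu^2-y)}{\eta}-\nu(y+\gamma). \tag{12}
$$

Up to a change of variables, this is the composite system of [7]. Each edge imposes one condition on $(\eta,\gamma)$.

At the leading edge, the last term of Eq. (12) seeds a magnetization of order Pe, up to logarithms. The precursor is unstable wherever $y>0$, and amplifies this seed by a factor $\exp[I(y)/\eta]$, where

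$$
I(y)=\int_0^y\frac{y'\,dy'}{y'+\gamma}=y-\gamma\ln(1+y/\gamma). \tag{13}
$$

The liquid lies near $(u,y)=(1,b)$, so reaching it requires $b/\eta\approx\Lambda$. Pure power laws correspond to fixed $\eta$, and hence to a bounded amplification, which is insufficient.

At the foot of the trailing edge, $\dot y\approx u$, and Eq. (12) becomes the Riccati equation $\eta\,du/dy=bu^2-y$. Only one solution follows the ordered branch $u=\sqrt{y/b}$. It vanishes at $y=-a(\eta^2/b)^{1/3}$, which fixes $\gamma$.

## 3. Entropy production rate of travelling bands

### 3.1. Total EPR: A universal reduction per particle

It is shown in [7] that the mean microscopic and hydrodynamic EPR coincide in steady state, with

$$
\langle S\rangle=N\mathrm{Pe}^2-\frac L{\ell_s}\Delta,\qquad \Delta=-\int dx\,s_{\rm interface},\qquad s_{\rm interface}=-\mathrm{Pe}\,(m\,\partial_x\mu+\rho\,\partial_xh). \tag{14}
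$$

The main bound of that work is $\Delta\ge0$. Close to equilibrium, we obtain the value of $\Delta$.

**Result 2.** *Every near-critical family satisfies*

$$
\boxed{\;\Delta\simeq\rho_g|V|\,\mathrm{Pe}^2\ln\frac1{\mathrm{Pe}}\simeq\varphi\,(6b\kappa^2)^{1/4}\,\mathrm{Pe}^{5/2}\Big(\ln\frac1{\mathrm{Pe}}\Big)^{3/4}.\;} \tag{15}
$$

Particles cross the band at the rate $(L/\ell_s)\rho_g|V|$. Each crossing thus lowers the entropy produced by $\mathrm{Pe}^2\ln(1/\mathrm{Pe})$, independently of the temperature and of $g$. This is the entropy that a free particle produces in $\ln(1/\mathrm{Pe})$ tumbling times.

### 3.2. Thermodynamic cycle: Storage and release of free energy

The quantity $-s_{\rm interface}$ is the power delivered by the active current against the thermodynamic forces. Following [7], the local rate of free-energy release is $s_{\rm rev}=-J_\rho\partial_x\mu-J_m\partial_xh+2Kh$. The difference

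$$
s_{\rm relax}=s_{\rm rev}-s_{\rm interface}=\frac{(\partial_xP)^2+M^2(\partial_xh)^2}{\rho}+2Mh\sinh h\ \ge0 \tag{16}
$$

is the dissipation due to passive relaxation.

**Result 3.** *For every near-critical family, the integrals across the two edges take the following values in units of $\Delta$, with errors $O(\Lambda^{-2/3})$.*

| | $\int dx\,s_{\rm interface}$ | $\int dx\,s_{\rm rev}$ | $\int dx\,s_{\rm relax}$ |
|---|---|---|---|
| Trailing edge | $-1$ | $-3/4$ | $1/4$ |
| Leading edge | $0$ | $3/4$ | $3/4$ |

To leading order, the net reduction of EPR comes entirely from the trailing edge. One quarter of the work done there is lost locally. The remaining three quarters are stored as free energy and dissipated at the leading edge. These fractions hold for ordinary and reversed bands alike.

## 4. Discussion

We have obtained the leading near-equilibrium behavior of flocking bands and of their dissipation, with no adjustable constants.

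### 4.1. Comparison with earlier results

Our results agree with the exponents of [7] up to logarithms, but show that $\Delta/\mathrm{Pe}^{5/2}$ and $|\rho_l-\rho_g|/\mathrm{Pe}$ diverge. The divergence is easy to miss numerically: at $\mathrm{Pe}=0.004$, the logarithmic slope of Eq. (15) is $5/2-3/(4\Lambda)\approx2.36$.

At this Péclet number, [7] reports $V/\mathrm{Pe}^{1/2}\approx0.43$ and $(\varphi-\rho_g)/\mathrm{Pe}\approx2.75$. We take $\beta^{-1}=0.8$, the temperature of its other small-Pe data. The bulk relations then imply $m_l/\mathrm{Pe}^{1/2}\approx7.3$ and $(\rho_l-\rho_g)/\mathrm{Pe}\approx17$. For these four quantities, Eqs. (6-7) give $0.50$, $4.8$, $7.5$ and $15$. Since $\Lambda\approx5.5$, only rough agreement is expected, and the gas binodal is clearly still far from its asymptote.

Thermodynamic consistency plays a specific role in the derivation. It ties the diffusivity of the magnetization to the Hessian of $\mathcal F$, so that this diffusivity vanishes on the critical line. In the equations studied in [9, 10] it remains finite, and our reduction does not apply.

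### 4.2. Scope and open questions

Like the small-Pe analysis of [7], our results concern travelling solutions of the deterministic hydrodynamics. We have not proved uniqueness at fixed Pe, nor excluded bands outside the class (5).

We also do not address dynamical stability. The free energy is not convex in the precursor, so that question involves the gradient terms and noise that are subleading in $L$. Noise provides a second seed for ordering, and it would be interesting to know when it replaces Pe inside the logarithm.

## Appendix A. Exact reduction to a planar flow

We consider a near-critical family. Mass conservation gives $V(\rho_l-\rho_g)=\mathrm{Pe}\,m_l$, while $\beta g(\rho_l)>1>\beta g(\rho_g)$. Hence $V$ has the sign of $\kappa$, and $A,\gamma>0$. By Eq. (5), $\eta=\mathrm{Pe}^{o(1)}$ and $\nu=\mathrm{Pe}^{1+o(1)}$, and the fronts lie in a box $|u|,|y|\le B$ with $10\le B=\mathrm{Pe}^{-o(1)}$.

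We write $\tilde O(\mathrm{Pe})$ for a quantity bounded by $\mathrm{Pe}^{1-o(1)}$. This notation absorbs fixed powers of $B$ and $\eta^{\pm1}$. The symbol $\varepsilon$ denotes a function, possibly different at each occurrence, which is $\tilde O(\mathrm{Pe})$ on the box together with its first two derivatives. Positive constants $c,C$ do not depend on Pe. We set $\zeta=y+\gamma$.

### A.1. Scaled equations

Near $(\varphi,0)$, both $\rho$ and $h/m$ are smooth functions of $(P,m^2)$, and $\partial_P(h/m)=-\kappa/\varphi^2\neq0$ at that point. We expand Eq. (9) and $h=\operatorname{artanh}(m/\rho)-\beta g(\rho)m/\rho$, and factorize $h/m$ by the implicit function theorem. This gives

$$
r=y+(1+\varepsilon)\theta u^2,\qquad h=\frac{A^3}{3}(1+\varepsilon)\,u\,[Y(u)-y],\qquad Y(u)=(1+\varepsilon)bu^2. \tag{A.1}
$$

These errors are smooth functions of $(A^2u^2,A^2y)$ that vanish at the origin, so their derivatives of every order are $\tilde O(\mathrm{Pe})$. We refer to the curve $y=Y(u)$ as the parabola.

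The density equation integrates to $\partial_xP=\mathrm{Pe}\,m-V(\rho-\rho_g)$. In the magnetization equation we use

$$
m\,d\mu+\rho\,dh=\frac m\rho\,dP+\frac{M^2}{\rho}\,dh, \tag{A.2}
$$

and divide by $\varphi AV^2$. The exact front equations become

$$
\dot y=f\equiv u-r-\gamma,\qquad \dot w=k/\eta,\qquad w\equiv u-\nu(r+\gamma)+\nu(d_1\dot u+d_2uf), \tag{A.3}
$$

where $k=3K/(\varphi A^3)$ and

$$
d_1=\frac{M^2\,\partial_uh}{\nu\rho\varphi A},\qquad d_2=\frac{M^2\,\partial_yh}{\nu\rho\varphi Au}+\frac{3\kappa\varphi}{\rho}.
$$

Since $A^2=9\kappa^2\nu$, the functions $d_{1,2}$ and their derivatives are bounded by powers of $B$.

### A.2. Invariant surface

The system (A.3) is of third order, and is singular where $d_1$ changes sign. Such singularities are familiar for fronts with sign-changing diffusivity [14]. We remove them by constructing an invariant surface, in the spirit of [15].

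Set $z=(w,y)$ and $\chi=u-w$. The definition of $w$ becomes

$$
\chi=Z-\nu d_1\dot\chi,\qquad Z=\nu\,(r+\gamma-d_2uf-d_1k/\eta). \tag{A.4}
$$

Solutions of $\dot z=(k/\eta,f)$ with $\chi=\psi(z)$ therefore solve Eq. (A.3) provided that

$$
\psi=Z(z,\psi)+X(z,\psi)\cdot\nabla\psi,\qquad X=-\nu d_1\,(k/\eta,\,f). \tag{A.5}
$$

We cut off $X$ and $Z$ smoothly outside $|w|,|y|\le B+2$. For $|\chi|\le1$, their $C^8$ norms are at most some $\delta=\tilde O(\mathrm{Pe})$. For $\|\psi\|_{C^8}\le1$, let $z_\tau$ be the flow of $X(z,\psi(z))$ starting from $z$, and define

$$
(\mathcal T\psi)(z)=\int_0^\infty d\tau\,\mathrm e^{-\tau}Z\big(z_\tau,\psi(z_\tau)\big).
$$

By Grönwall's inequality, the derivatives of $z_\tau$ with respect to $z$, up to order eight, are bounded by $C\mathrm e^{C\delta\tau}$. The flows for two functions $\psi_{1,2}$ differ by at most $C\delta\tau\,\mathrm e^{C\delta\tau}\|\psi_1-\psi_2\|_\infty$. Hence

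$$
\|\mathcal T\psi\|_{C^8}\le C\delta,\qquad \|\mathcal T\psi_1-\mathcal T\psi_2\|_\infty\le C\delta\,\|\psi_1-\psi_2\|_\infty .
$$

The iterates converge uniformly, and by interpolation in $C^7$. Their limit $\psi$ has norm $\tilde O(\mathrm{Pe})$ and depends continuously on $(\eta,\gamma)$. Differentiating $\psi=\mathcal T\psi$ along the flow gives Eq. (A.5).

Conversely, every front in the box lies on this surface. The supremum of $|\chi|$ is reached where $\dot\chi=0$, possibly at $\xi=\pm\infty$, so Eq. (A.4) gives $\chi=\tilde O(\mathrm{Pe})$. Likewise, the supremum of $|\chi-\psi(z)|$ is reached where $\dot\chi=\dot z\cdot\nabla\psi$. Subtracting Eq. (A.5) from Eq. (A.4) at that point gives $|\chi-\psi|\le C\delta|\chi-\psi|$. Thus $\chi=\psi$ everywhere.

### A.3. Form of the planar flow

On the surface, $w=W(u,y)$ with $W-u=\tilde O(\mathrm{Pe})$ in $C^7$, and

$$
\dot u=U(u,y)\equiv(k/\eta-W_yf)/W_u .
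$$

At $u=0$ we have $k=0$ and $f=-\zeta$, so $U(0,y)=\zeta W_y/W_u=\zeta\,\tilde O(\mathrm{Pe})$. Inserting this in the definition of $w$ gives $W(0,y)=-\nu\zeta[1+\tilde O(\mathrm{Pe})]$, with the error controlled in $C^6$. Differentiating in $y$ then yields $U(0,y)=-(1+\varepsilon)\nu\zeta$.

The fronts are therefore exactly the heteroclinic orbits of

$$
\dot y=f=u-\zeta-(1+\varepsilon)\theta u^2,\qquad
\dot u=u\Big[\frac{bu^2-y}{\eta}+\varepsilon\Big]-(1+\varepsilon)\nu\zeta . \tag{A.6}
$$

Along this flow,

$$
w=(1+\varepsilon)u-(1+\varepsilon)\nu\zeta,\qquad \eta\dot w=(1+\varepsilon)\,u\,[Y(u)-y]. \tag{A.7}
$$

The gas is the fixed point $(0,-\gamma)$. As $\xi$ increases, the trailing edge runs from gas to liquid, and the leading edge from liquid to gas.

## Appendix B. Asymptotics of near-critical bands

### B.1. Fixed points and confinement

On the parabola, $w$ increases with $u$, and $f$ equals the strictly concave function $f_0(u)=u-\gamma-(1+\varepsilon)u^2$. The liquid $(u_l,y_l)$ corresponds to one of its roots $0<u_-\le u_+\le1+\tilde O(\mathrm{Pe})$.

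By Eq. (A.7), critical points of $w$ along a front lie on the parabola. There $f\ne0$, because a front contains no fixed point, and

$$
\eta\ddot w=-(1+\varepsilon)\,u f_0(u). \tag{B.1}
$$

They are thus maxima for $u_-<u<u_+$ and minima otherwise. It follows that $w$ never exceeds its value at the fixed point $u_+$, so $u\le1+\tilde O(\mathrm{Pe})$. At the extrema of $\zeta$ we have $f=0$, that is $\zeta=u[1-(1+\varepsilon)\theta u]$. Since $\theta<1$, the whole band obeys $0\le\zeta\le2$.

### B.2. The parameter $\eta$ must vanish

On the final stretch of the leading edge where $y\le0$, the variable $w$ increases to zero. Hence $w<0$, and

$$
0<u<2\nu\zeta\quad\text{on this stretch.} \tag{B.2}
$$

Consider the longest final arc on which $p\equiv u/\zeta\le1/2$. On it, Eq. (A.6) gives $-\dot\zeta\ge\zeta/2$ and $-\dot u\le u\zeta/\eta+u/4+2\nu\zeta$. Therefore

$$
\frac{dp}{d\zeta}\le\frac{2p}{\eta}+\frac{4\nu-p/2}{\zeta}.
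$$

The last term is negative for $p>8\nu$, so Eq. (B.2) implies $p\le8\nu\,\mathrm e^{2\zeta/\eta}\le8\nu\,\mathrm e^{4/\eta}$. The arc must reach $p=1/2$, because $p>1$ in the liquid. We conclude that $\eta\le5/\Lambda$ for small Pe.

From now on $\eta\to0$, while $\nu$ and $\varepsilon$ are smaller than any power of $\eta$.

### B.3. Trailing edge: The Airy condition

For $t\ge-a$, the function $\mathcal R=-\mathrm{Ai}'/\mathrm{Ai}$ obeys $\mathcal R(-a)=0$ and

$$
\mathcal R'=\mathcal R^2-t=\mathrm{Ai}(t)^{-2}\int_t^\infty\mathrm{Ai}(t')^2\,dt'>0 .
$$

At large $t$, $\mathcal R\sim\sqrt t$ and $\mathcal R'\sim1/(2\sqrt t)$. For small $\lambda>0$, define $q_\lambda=(\lambda^2/b)^{1/3}$ and $R_\lambda(y)=(\lambda/b^2)^{1/3}\mathcal R(y/q_\lambda)$. Then

$$
c\lambda\le\lambda R_\lambda'=bR_\lambda^2-y\le C\lambda^{2/3}\qquad(-aq_\lambda\le y\le2). \tag{B.3}
$$

*First barrier.* Take $\lambda=\eta(1+\eta)$. On the curve $u=R_\lambda(y)$, for $u>0$ and $\zeta\ge0$,

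$$
\dot u-R_\lambda'\dot y=R_\lambda'\,[\eta u+\zeta+(1+\varepsilon)\theta u^2]+\varepsilon u-(1+\varepsilon)\nu\zeta>0 .
$$

An orbit in the region $y<R_\lambda^{-1}(u)$ cannot cross this curve, so by Eq. (B.3) it stays at least $c\eta/2$ below the parabola. The trailing edge ends on the parabola, and therefore never lies in that region. This gives

$$
\gamma\le aq_\lambda,\qquad y\ge bu^2-C\eta^{2/3}\quad\text{on the trailing edge.} \tag{B.4}
$$

In particular, $u_-=\gamma[1+o(1)]=O(\eta^{2/3})$ and $u_+=1+O(\eta^{2/3})$. At these fixed points the Jacobian has determinant $(1+\varepsilon)uf_0'(u)/\eta$ and trace $2bu^2/\eta-1+o(1)$. Thus $u_-$ is a sink, from which no leading edge can start. The liquid is the saddle $u_+$, with

$$
u_l=1+O(\eta^{2/3}),\qquad y_l=b+O(\eta^{2/3}). \tag{B.5}
$$

*Second barrier.* Fix $0<\sigma<a/2$, and let $\mathcal Q'=\mathcal Q^2-t+\sigma$ with $\mathcal Q(2\sigma-a)=0$. Initially $\mathcal Q$ increases. The difference $D=\mathcal R(t-\sigma)-\mathcal Q(t)$ is positive and obeys $D'=[\mathcal R(t-\sigma)+\mathcal Q]D$. If $\mathcal Q$ stayed positive, $D$ would grow at least exponentially, contradicting $D<\mathcal R(t-\sigma)$. So $\mathcal Q$ has a first critical point, beyond which we continue it as a constant.

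The function $Q(y)=(\eta/b^2)^{1/3}\mathcal Q(y/q_\eta)$ is $O(\eta^{1/3})$, and satisfies $\eta Q'\ge bQ^2-y+\sigma q_\eta$. Suppose that $\gamma<(a-2\sigma)q_\eta$. On the rising part of the curve $u=Q(y)$, we then have $\zeta+u^2\le C\eta^{1/3}u$ and $Q'\le C\eta^{-1/3}$. Elsewhere $Q'=0$. In both cases, for $\zeta\ge0$,

$$
\dot u-Q'\dot y\le u\,(C-\sigma q_\eta/\eta)<0 .
$$

An orbit leaving the gas is thus confined to $u<Q(y)$, and cannot reach the liquid. Since $\sigma$ is arbitrary, this and Eq. (B.4) prove

$$
\gamma=[a+o(1)]\,q_\eta . \tag{B.6}
$$

### B.4. Monotonicity of the edges

The two edges form a simple closed curve, oriented by the flow, on which $w$ takes its largest value $w_l$ at the liquid. By Eq. (B.1), minima of $w$ lie on the arc $0<u<u_-$ of the parabola. The flow crosses this arc transversally and always in the same direction. However, neighbouring crossings of an arc by a simple closed curve have opposite directions. There is therefore at most one minimum.

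The leading edge contains a minimum, since $w<0$ on its final stretch. A local maximum on either edge would require a second minimum. Hence $w$ increases along the whole trailing edge. Along the leading edge, it decreases to a negative value and then increases to zero.

The trailing edge thus lies below the parabola, and Eq. (B.4) gives

$$
y=bu^2+O(\eta^{2/3})\quad\text{on the trailing edge.} \tag{B.7}
$$

The variable $y$ is also monotonic there. Indeed, a point with $f=0$, $y<Y(u)$ and $w<w_l$ has $u<u_-$, so that $\ddot y=f_u\dot u>0$. Every critical point of $y$ would be a strict minimum, which is impossible because $y$ starts from its infimum.

### B.5. Leading edge: Selection of $\eta$

We follow the branch of the unstable manifold of the liquid on which $u$ decreases; the other branch has $w>w_l$. The derivation of Eqs. (B.8-B.9) uses only that $\eta\to0$ and that $\gamma$ is of order $\eta^{2/3}$.

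The unstable eigenvector has $dy/du=O(\eta)$. Consider the cone $|y-y_l|\le C_0\eta(u_l-u)$, with $u\ge1/2$. For small $\eta$, Eq. (A.6) gives there $|\dot y|\le4(u_l-u)$ and $\dot u\le-b(u_l-u)/(2\eta)$. For large enough $C_0$, the orbit stays in the cone until $u=1/2$.

Next, $\dot u\le-bu/(5\eta)$ and $|\dot y|\le C$ as long as $0<u\le1/2$ and $b/2\le y\le2$. The orbit therefore reaches $u=\eta^2$ at

$$
y_0=y_l+O\big(\eta\ln(1/\eta)\big), \tag{B.8}
$$

and the total variation of $y$ up to that point is $O(\eta\ln(1/\eta))$.

While $|u|\le2\eta^2$ and $y\ge0$, we have $\dot y=-\zeta[1+O(\eta^{4/3})]$. Hence, uniformly,

$$
\frac{du}{dy}=\Big[\frac{I'(y)}{\eta}+o(1)\Big]u+[1+o(1)]\,\nu ,
$$

with $I$ given by Eq. (13). Since $I'\ge0$, integrating towards smaller $y$ gives $|u|\le[1+o(1)]\eta^2$, so this equation holds down to $y=0$. There $u$ takes the value

$$
u_*=[1+o(1)]\,\eta^2\mathrm e^{-I(y_0)/\eta}-[1+o(1)]\,\nu\int_0^{y_0}dy\,\mathrm e^{-I(y)/\eta}. \tag{B.9}
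$$

The integral lies between $\eta/2$ and $2$, because $0\le I(y)\le y$.

For a band, Sec. B.4 shows that $u$ remains below $2\eta^2$ after reaching $\eta^2$. The orbit then cannot return to $y>0$, and Eq. (B.2) gives $0<u_*<2\nu\gamma$. The first term of Eq. (B.9) must consequently lie between $\nu\eta/4$ and $5\nu$. Taking logarithms and using Eq. (10),

$$
I(y_0)=\eta\,\big[\Lambda+O(\ln(1/\eta))\big].
$$

By Eqs. (B.5), (B.6) and (B.8), $I(y_0)=b+O(\eta^{2/3}\ln(1/\eta))$. We obtain

$$
\eta=\frac b\Lambda\,\big[1+O(\Lambda^{-2/3}\ln\Lambda)\big]. \tag{B.10}
$$

Substituting Eqs. (B.5), (B.6) and (B.10) into Eqs. (10-11), with $r+\gamma=u_l$ in the liquid, proves Eqs. (6-7).

## Appendix C. Existence of bands

We use the Poincaré-Miranda theorem [16]. It states that two continuous functions on a rectangle have a common zero if the first takes opposite signs on one pair of opposite sides, and the second on the other pair.

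Fix a small Pe and $B=10$, and consider the rectangle

$$
\tfrac12\le\eta\Lambda/b\le2,\qquad \tfrac12\le\gamma/(aq_\eta)\le2 .
$$

Each point determines $V$, with the sign of $\kappa$, and $\rho_g$. Appendix A provides a planar flow that depends continuously on these parameters. The liquid $u_+$ is a saddle. So is the gas, whose eigenvalues are $\gamma/\eta+o(1)$ and $-1+o(1)$. Their invariant manifolds therefore vary continuously as well.

*Trailing edge.* One unstable branch of the gas enters the region $\Omega=\{0<w<w_l,\ -\gamma<y<Y(u)\}$, where $u>0$ and $w$ increases. It cannot leave through $y=-\gamma$, where $\dot y>0$. While $y\le-\gamma/2$, we have $d\zeta/dw\le3\eta/\gamma$. The branch thus reaches $w=2\gamma$ with $\zeta\le6\eta$, and has then passed the fixed point $u_-$.

Three outcomes remain: a transversal exit through the parabola, a transversal exit through $w=w_l$, or convergence to the liquid. The first two occur on disjoint, relatively open parameter sets $\mathcal O_1$ and $\mathcal O_2$. The second barrier of Sec. B.3, with $\sigma=a/8$, places the side $\gamma=aq_\eta/2$ in $\mathcal O_1$. The first barrier places the side $\gamma=2aq_\eta$ in $\mathcal O_2$. The continuous function

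$$
G_1=\operatorname{dist}(\cdot,\mathcal O_1^c)-\operatorname{dist}(\cdot,\mathcal O_2^c)
$$

takes opposite signs on these sides, and a trailing edge exists wherever it vanishes.

*Leading edge.* Consider the thin wedge $\{u\ge0,\ w\le0,\ -\gamma<y\le0\}$, in which $\dot\zeta\le-\zeta/2$. The flow exits transversally through both sides, since $\dot u<0$ at $u=0$ and $\dot w>0$ at $w=0$. By connectedness, some orbit starting on the top segment $y=0$ never exits, and so converges to the gas. It is the stable branch with $\zeta>0$. Its starting point $u_s\in(0,2\nu\gamma)$ is therefore unique and continuous in the parameters.

Let $G_2=u_*-u_s$, with $u_*$ from Eq. (B.9). For $\eta=b/(2\Lambda)$, the first term of that equation is $\mathrm{Pe}^{2+o(1)}$, so $G_2<0$. For $\eta=2b/\Lambda$, it is $\mathrm{Pe}^{1/2+o(1)}$, so $G_2>0$. Where $G_2=0$, the liquid connects to the gas. This connection has $u>0$, because for $\zeta>0$ the line $u=0$ can only be crossed towards negative $u$.

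A common zero of $G_1$ and $G_2$ gives a band. These bands satisfy Eq. (5), which completes the proof of Result 1.

## Appendix D. Dissipation and limiting profiles

### D.1. Interfacial EPR

By Secs. B.4 and B.5, both edges have bounded length in the $(u,y)$ plane. We insert Eq. (A.2) in Eq. (14). Since $h=0$ in both bulk phases, the second term integrates by parts to $-\int h\,d(M^2/\rho)=O(A^5)$. Each edge, traversed with increasing $\xi$, therefore contributes to $\Delta$ the amount

$$
E\Big[\int u\,dy+\tilde O(\mathrm{Pe})\Big],\qquad E=\frac{\varphi\,\mathrm{Pe}\,A^3}{3|\kappa|}=\frac{\varphi|V|A^4}{9\kappa^2}=\frac{3\varphi|V|\,\mathrm{Pe}^2}{2\eta}. \tag{D.1}
$$

On the trailing edge, Eqs. (B.5) and (B.7) give $\int u\,dy=u_ly_l-\int y\,du=2b/3+O(\eta^{2/3})$. On the leading edge, Sec. B.5 gives $\int u\,dy=O(\eta\ln(1/\eta))$. Hence

$$
\Delta=\frac{2b}{3}E\,[1+O(\eta^{2/3})]=\varphi|V|\,\mathrm{Pe}^2\,\frac b\eta\,[1+O(\eta^{2/3})]. \tag{D.2}
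$$

With Eq. (B.10), this proves Result 2 and the first column of Result 3.

### D.2. Free-energy exchange

For a travelling profile, Eq. (1) gives $s_{\rm rev}=\partial_x(V\mathcal F-J_\rho\mu-J_mh)$, as noted in [7]. Its integrals across the two edges are opposite. Using Eq. (9) and mass conservation,

$$
\int_{\rm leading}dx\,s_{\rm rev}=|V|\,\big[P_l-P_g-\rho_g(\mu_l-\mu_g)\big]=|V|\int_{\rm gas}^{\rm liq}\Big(1-\frac{\rho_g}{\rho}\Big)dP .
$$

The last integral runs along $h=0$, where $dP=\rho\,d\mu$. In scaled variables, the right-hand side is $E\int(1+\varepsilon)(r+\gamma)\,dy$.

The segment $u=0$ contributes $O(\gamma^2)E$. On the parabola, $r=u^2+\tilde O(\mathrm{Pe})$ and $dy=[2bu+\tilde O(\mathrm{Pe})]\,du$. The total is

$$
E\,[\,b/2+O(\eta^{2/3})\,]=\tfrac34\,\Delta\,[1+O(\eta^{2/3})].
$$

This proves the second column of Result 3. The third follows from Eq. (16).

### D.3. Profiles

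We have $\hat m=u+o(1)$ and $\hat\rho=y+\theta u^2+o(1)$. Each line of Eq. (8) follows from the continuous dependence of solutions on the vector field.

On the trailing edge, Eqs. (A.6) and (B.7) give $\dot y=\sqrt{y/b}-y/b+o(1)$ for $y>0$. The limiting solution is $\sqrt{y/b}=1-\mathrm e^{-\xi/(2b)}$.

In the sharp part of the leading edge, $y=b+o(1)$. By Eq. (B.10), $du/d(\Lambda\xi)=u(u^2-1)+o(1)$, whose limiting solution is $u=(1+\mathrm e^{2\Lambda\xi})^{-1/2}$.

In the precursor, $u\le2\eta^2$ and $\dot y=-y+o(1)$, starting from $y_0=b+o(1)$. This gives $\hat\rho\to b\,\mathrm e^{-\xi}$.
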